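\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Epi}{Epi}
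\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Dimension formulas for non-Archimedean Stiefel harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G25, 20C15, 43A85}

\begin{document}

\begin{abstract}
Let $\OO$ be the ring of integers of a non-Archimedean local field. An
irreducible representation of $\GL_d(\OO)$ is labeled by a finite
$\OO$-module $M$ and an irreducible representation $\sigma$ of $\Aut(M)$.
We attach to $\sigma$ an integer and a partition, both independent of $d$.
In terms of these we determine exactly which labels occur for given $d$,
and we express the dimension of every irreducible representation as
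$\Dim(\sigma)$ times an explicit product. The formula of Onn and Stokman
for the constituents of the Grassmann representation is the case of
trivial $\sigma$. We also obtain a multiplicity formula for the functions
on the Stiefel manifold of $n$-frames in $\OO^d$, valid for all $n\leq d$.
The results are proved for the automorphism group of a projective module
over an arbitrary finite ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb{F}$ be a non-Archimedean local field with ring of integers
$\OO$ and maximal ideal $\pp$, and put $t=|\OO/\pp|^{-1}$. For $n\leq d$
the Stiefel manifold $\St(n,d)$ consists of the $d\times n$ matrices over
$\OO$ which have rank $n$ modulo $\pp$. It is a homogeneous space for
$\GL_d(\OO)$, and its quotient by $\GL_n(\OO)$ is the Grassmannian of
$n$-dimensional subspaces of $\mathbb{F}^d$. The locally constant functions
on $\St(n,d)$ thus comprise the functions on the Grassmannian and on flags
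of subspaces of dimension at most $n$, and the sections of the vector
bundles associated to representations of $\GL_n(\OO)$. For $n=d$ they form
the regular representation. In this paper we find the dimensions and the
multiplicities of the irreducible constituents of this space.

For $n\leq d/2$ the functions on the Grassmannian decompose without
multiplicities into representations $V_\lambda$, indexed by the set
$\Lambda_n$ of partitions with at most $n$ parts (see \cite{Hi} and
\cite{BO}). Onn \cite{O1} identified their zonal spherical functions with
limits of multivariable little $q$-Jacobi polynomials. From this Onn and
Stokman \cite[Theorem 4.5]{OS} obtained the dimension of $V_\lambda$. With
$M_\lambda=\bigoplus_i\OO/\pp^{\lambda_i}$, their result can be written as
\begin{equation}\label{OSformula}
\Dim(V_\lambda)=\frac{|M_\lambda|^d}{|\Aut(M_\lambda)|}\,
\bigl(t^{d-\lambda_1'-\lambda_2'+2};t\bigr)_{\lambda_1'+\lambda_2'}\,
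\frac{1-t^{d-2\lambda_1'+1}}{1-t^{d+1}}.
\end{equation}

We extend \eqref{OSformula} to all irreducible representations of
$\GL_d(\OO)$. To a partition $\lambda$ and an irreducible representation
$\sigma$ of $\Aut(M_\lambda)$ corresponds a space $V_{\lambda,\sigma}$ of
harmonic functions on $M_\lambda^d$. It is zero or irreducible, and every
irreducible representation arises exactly once in this way. We define an
integer $N=N(\sigma)$ and a partition $\nu=\nu(\sigma)$ by linear algebra
over the residue field, and we prove that $V_{\lambda,\sigma}\neq0$ if and
only if $d\geq N+\nu_1$, in which case
\begin{equation}\label{introformula}
\Dim(V_{\lambda,\sigma})=\Dim(\sigma)\,
\frac{|M_\lambda|^d}{|\Aut(M_\lambda)|}\,
\prod_{i=1}^{N}\bigl(1-t^{d-N-\nu_i+i}\bigr).
\end{equation}
For trivial $\sigma$ one has $N=\lambda_1'+\lambda_2'$ and
$\nu=(\lambda_1'-\lambda_2')$, which gives \eqref{OSformula}. The nonzero
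$V_{\lambda,\sigma}$ with $\lambda\in\Lambda_n$ are the constituents of the
functions on $\St(n,d)$. Our second theorem describes their multiplicity
spaces as representations of $\GL_n(\OO)$, without the restriction
$n\leq d/2$. The answer is an alternating sum of Jacobi--Trudi type, which
has one term when $n\leq d/2$ and is a character formula when $n=d$.

The factor $\Dim(\sigma)$ in \eqref{introformula} is an input, and we do
not classify the representations of the groups $\Aut(M_\lambda)$, which
include all $\GL_n(\OO/\pp^k)$. In particular \eqref{introformula} says
nothing when $\lambda=(k^d)$. Its content is the exact reduction of the
problem for $\St(n,d)$ to groups which do not depend on $d$. For $n\leq2$
the representations of these groups are known \cite{O2}. For arbitrary $n$
we give two families in which everything is explicit, one of which
accounts for the line bundles on the Grassmannian.

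Several cases and ingredients are known. The case $n=1$ is the theory of
$p$-adic spherical harmonics of Petrov and Humphries, see \cite{Hu}. The
functions on the flag manifold of $\GL_3(\OO)$ were decomposed by Onn and
Singla \cite{OSi}. Over a finite field $\sigma\mapsto V_{\lambda,\sigma}$
is essentially the eta correspondence of Gurevich and Howe \cite{GH}, and
\eqref{introformula} is a form of Green's dimension formula \cite{Gr},
which we use. Labels of the form $(M,\sigma)$ parametrize the simple
objects of Knop's tensor envelopes \cite{K1}, which model the situation
for large $d$, and Knop \cite{K2} computed the categorical dimensions of
these objects by means of a decomposition over subquotients. We therefore
do not regard the labeling itself as new. Our contributions are the
product formula with explicitly identified factors, the exact bound on $d$,
and the multiplicity formula in the whole range. The terminology is taken
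from the Archimedean theory of Gelbart \cite{Ge}.

The derivation of \eqref{OSformula} in \cite{OS} depends on a Gelfand
pair, which is not available here. We use instead that harmonicity can be
expressed through a finite Heisenberg group which depends only on $d$ and
on the natural map from the socle of $M_\lambda$ to its top. Removing
kernels and cokernels from this map one at a time leads to a general
linear group over the residue field. Nothing in this argument is specific
to $\OO$, so we work over an arbitrary finite ring. The results then also
apply to parahoric subgroups of general linear groups over division
algebras.

In Section \ref{harmonics} we introduce the harmonic functions and treat
finite fields. In Section \ref{staircases} we construct $N(\sigma)$ and
$\nu(\sigma)$. In Section \ref{local} we state the two main results,
Theorem \ref{dimthm} and Theorem \ref{multthm}, and apply them to
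$\GL_d(\OO)$. In Section \ref{Heis} we carry out the reduction to the
residue field, and in Section \ref{proofs} we complete the proofs.

\medskip
\noindent
{\bf Notations and conventions.}
Representations are complex, and $\Irr(G)$ is the set of classes of
irreducible (continuous) representations of $G$. For partitions and
symmetric functions we follow \cite{M}. In particular $\lambda'$ is the
conjugate partition, $l(\lambda)=\lambda_1'$ and
$m_i(\lambda)=\lambda_i'-\lambda_{i+1}'$. We write
$(x;t)_k=\prod_{i=0}^{k-1}(1-xt^i)$.

Unless stated otherwise $R$ is a finite ring with identity, modules are
finite left $R$-modules, and $\Hom$ between modules is $\Hom_R$. We write
$G_M=\Aut(M)$ and $\tp M=M/\rad M$, and $\Epi(E,M)$ for the set of
surjective homomorphisms $E\to M$. The letter $S$ runs over the
isomorphism classes of simple modules. Each $\End(S)$ is a finite field,
and we put $t_S=|\End(S)|^{-1}$. For a semisimple module $B$ we denote by
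$[B]$ the vector of multiplicities $[B:S]$. Inequalities between such
vectors are componentwise. We fix nontrivial additive characters $\psi_S$
of the fields $\End(S)$, and set
\[
\psi(x)=\prod_S\psi_S\bigl(\Tr(x\,|\Hom(S,B))\bigr),\qquad x\in\End(B).
\]
For semisimple $B$ and $B'$, the formula $\psi(xy)=\psi(yx)$ defines a
perfect pairing between $\Hom(B,B')$ and $\Hom(B',B)$.

\section{Stiefel harmonics}\label{harmonics}

\subsection{Harmonic functions}

Fix a projective module $P$ and put $\Ko=G_P$. For modules $E$ and $M$ let
$\FF(E,M)$ be the space of complex functions on $\Hom(E,M)$, with the
action $((k,g)f)(x)=f(g^{-1}xk)$ of $G_E\times G_M$. Let $\EE(E,M)$ be the
subspace of functions supported on $\Epi(E,M)$.

\begin{defi}
The space $H(P,M)$ of harmonic functions consists of the $f\in\EE(P,M)$
such that
\[
\sum_{v\in\Hom(P,M')}f(x+v)=0
\]
for all $x\in\Hom(P,M)$ and all nonzero submodules $M'\subseteq M$. For
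$\sigma\in\Irr(G_M)$ we put
\[
V_{M,\sigma}(P)=\Hom_{G_M}\bigl(\sigma,H(P,M)\bigr),\qquad
\Delta_{M,\sigma}(E)=\Hom_{G_M}\bigl(\sigma,\EE(E,M)\bigr).
\]
\end{defi}

It suffices to impose the condition for simple $M'$. The
$G_E$-representations $\Delta_{M,\sigma}(E)$ are elementary. Since $G_M$
acts freely on $\Epi(E,M)$, the space $\Delta_{M,\sigma}(E)$ is a direct
sum of copies of $\sigma^*$, one for each quotient of $E$ isomorphic to
$M$.

\begin{lem}\label{trans}
If $x,y\in\Hom(P,M)$ have the same image, then $y=xk$ for some $k\in\Ko$.
\end{lem}
\begin{proof}
Write $P=P_x\oplus P_x'$, where $x$ vanishes on $P_x'$ and restricts to a
projective cover $P_x\to\im x$, and do the same for $y$. There is an
isomorphism $P_y\to P_x$ over the common image, and $P_y'\simeq P_x'$ by
the Krull--Schmidt theorem.
\end{proof}

The next proposition rests on a familiar argument with relations, compare
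\cite{K1}.

\begin{prop}\label{labels}
The nonzero spaces $V_{M,\sigma}(P)$, with $(M,\sigma)$ taken up to
isomorphism, form a complete set of pairwise inequivalent irreducible
$\Ko$-representations. The module $M$ which belongs to $V\in\Irr(\Ko)$ is
the module of smallest order for which $V$ occurs in $\EE(P,M)$, and every
copy of $V$ in $\EE(P,M)$ lies in $H(P,M)$.
\end{prop}
\begin{proof}
By Lemma \ref{trans} the $\Ko$-orbit of
$(x_1,x_2)\in\Epi(P,M_1)\times\Epi(P,M_2)$ is determined by
$\im(x_1,x_2)\subseteq M_1\oplus M_2$. By M\"obius inversion the
intertwiners $\EE(P,M_1)\to\EE(P,M_2)$ are therefore spanned by the
operators $I_C$ whose kernel is the characteristic function of
$\{\im(x_1,x_2)\subseteq C\}$. Here $C$ runs over the submodules of
$M_1\oplus M_2$ which project onto both summands. The value $(I_Cf)(x_2)$
is the sum of $f$ over a coset of $\Hom(P,C\cap M_1)$, so $I_C$ kills
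$H(P,M_1)$ unless $C\cap M_1=0$. Likewise the adjoint of $I_C$ kills
$H(P,M_2)$ unless $C\cap M_2=0$. If both intersections vanish, then $C$ is
the graph of an isomorphism. Hence $\Hom_{\Ko}(H(P,M_1),H(P,M_2))$ is
spanned by the maps induced by isomorphisms $M_1\to M_2$. The double
commutant theorem gives irreducibility and inequivalence.

Any $V\in\Irr(\Ko)$ occurs in the regular representation $\EE(P,P)$.
Choose $M$ of smallest order such that $V$ occurs in $\EE(P,M)$. For
$M'\neq0$, summation over the cosets of $\Hom(P,M')$ is an intertwiner
$\EE(P,M)\to\EE(P,M/M')$, which must kill every copy of $V$.
\end{proof}

Let $L\subseteq P$ be a submodule and $\phi:P\to E=P/L$ the projection.
Put $\Ko_L=\{k\in\Ko\mid\phi k=\phi\}$. By Lemma \ref{trans} the group
$\Ko$ is transitive on $\Epi(P,E)$, and the stabilizer of $L$ maps onto
$G_E$ with kernel $\Ko_L$. Frobenius reciprocity gives
\begin{equation}\label{Frob}
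\EE(P,E)\simeq\bigoplus_{V\in\Irr(\Ko)}V\otimes\bigl(V^{\Ko_L}\bigr)^*
\end{equation}
as $\Ko\times G_E$-representations. Define
\begin{equation}\label{res}
r:\FF(P,M)\to\FF(E,M),\qquad (rf)(y)=f(y\phi).
\end{equation}

\begin{lem}\label{fixed}
The map $r$ induces an isomorphism $H(P,M)^{\Ko_L}\simeq rH(P,M)$ of
$G_E\times G_M$-representations.
\end{lem}
\begin{proof}
Equivariance is clear. Averaging $f$ over $\Ko_L$ does not change $rf$,
which gives surjectivity. Suppose that $0\neq f\in H(P,M)^{\Ko_L}$ and
$rf=0$. Choose $x$ with $f(x)\neq0$ and with $M'=x(L)$ minimal. Then
$M'\neq0$. Every $y\in x+\Hom(P,M')$ satisfies $y(L)\subseteq M'$. If the
inclusion is strict, then $f(y)=0$. Otherwise the images of $(\phi,x)$ and
$(\phi,y)$ in $E\oplus M$ both contain $M'$ and agree modulo $M'$, so they
are equal. In that case $y\in x\Ko_L$ by Lemma \ref{trans}, and
$f(y)=f(x)$. The sum of $f$ over $x+\Hom(P,M')$ is thus a positive
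multiple of $f(x)$, a contradiction.
\end{proof}

\subsection{The semisimple case}\label{semisimple}

We recall the following facts on $\GL_m(\mathbb{F}_q)$ from \cite{Gr},
\cite[\S9]{Z} and \cite[Chapter IV]{M}. Write $\circ$ for parabolic
induction, and $\pi_\nu$ for the unipotent representation of
$\GL_{|\nu|}(\mathbb{F}_q)$ labeled by $\nu$, with $\pi_{(m)}$ trivial.
The product $\circ$ is commutative, $\pi_\nu$ is self-dual, and
$s_\nu\mapsto\pi_\nu$ is a ring homomorphism. The irreducible
representations of $\GL_m(\mathbb{F}_q)$ are, without repetition, the
products $\rho=\rho^\flat\circ\pi_\nu$, where
$\rho^\flat\in\Irr(\GL_{m-|\nu|}(\mathbb{F}_q))$ does not have the trivial
character of $\GL_1(\mathbb{F}_q)$ in its cuspidal support. We call $\nu$
the \emph{unipotent part} of $\rho$. One has
\begin{equation}\label{Green}
\Dim(\rho^\flat\circ\pi_\nu)=c(\rho^\flat)\,
\frac{q^{n(\nu)}\prod_{i=1}^m(q^i-1)}{\prod_{x\in\nu}(q^{h(x)}-1)},
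\end{equation}
where $h(x)$ is the hook length, $n(\nu)=\sum_i(i-1)\nu_i$, and
$c(\rho^\flat)$ depends only on $\rho^\flat$.

Let $W$ be a semisimple module and $m=[W]$. Then
$G_W=\prod_S\GL_{m_S}(\End(S))$, so any $\rho\in\Irr(G_W)$ has the form
$\bigotimes_S\rho_S^\flat\circ\pi_{\nu_S}$. For a partition $\mu$ and
$j\in\ZZ_{\geq0}$ put
\[
\mu^{[j]}=(\mu_1+1,\ldots,\mu_j+1,\mu_{j+2},\mu_{j+3},\ldots).
\]
Suppose that partitions $\mu_S$ with $\mu_S^{[0]}=\nu_S$ are given. For a
vector $j=(j_S)$ of nonnegative integers we write $|j|=\sum_Sj_S$ and
\begin{equation}\label{rhoj}
W_j=W\oplus\bigoplus_SS^{\,j_S+\mu_{S,1}-\mu_{S,j_S+1}},\qquad
\rho_j=\bigotimes_S\rho_S^\flat\circ\pi_{\mu_S^{[j_S]}}\in\Irr(G_{W_j}).
\end{equation}
For $j=0$ this is the pair $(W,\rho)$.

A semisimple module $Q$ is projective over $R/\rad R$, so the previous
subsection applies to $H(Q,W)$. If $\ol Q$ is semisimple and
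$[\ol Q]\leq[Q]$, then a surjection $Q\to\ol Q$ gives a subspace
$rH(Q,W)$ of $\EE(\ol Q,W)$. By Lemma \ref{trans} this subspace is
independent of the surjection, and depends on $Q$ only through $[Q]$. We
put $J(\ol Q)=\Hom_{G_W}(\rho,rH(Q,W))$ if $[\ol Q]\leq[Q]$, and
$J(\ol Q)=0$ for all other semisimple $\ol Q$.

\begin{prop}\label{field}
Let $e=[Q]$.
\begin{enumerate}
\item[(a)] We have $V_{W,\rho}(Q)\neq0$ if and only if
$e_S\geq m_S+\nu_{S,1}$ for all $S$. In that case
\[
\Dim V_{W,\rho}(Q)=\Dim(\rho)\frac{|\Hom(Q,W)|}{|G_W|}
\prod_S\prod_{i=1}^{m_S}\bigl(1-t_S^{\,e_S-m_S-\nu_{S,i}+i}\bigr).
\]
\item[(b)] Suppose that $V_{W,\rho}(Q)\neq0$ and put
$\mu_S=(e_S-m_S,\nu_S)$. For every semisimple $\ol Q$ we have
$J(\ol Q)=\sum_j(-1)^{|j|}\Delta_{W_j,\rho_j}(\ol Q)$ as virtual
$G_{\ol Q}$-representations.
\end{enumerate}
\end{prop}
\begin{proof}
All spaces are tensor products over $S$, so we may take $R=\mathbb{F}_q$.
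Write $\langle s_\gamma\rangle=(\rho^\flat)^*\circ\pi_\gamma$ and extend
this notation linearly. Then
\begin{equation}\label{Pieri}
\Delta_{W,\rho}(Q)\simeq\rho^*\circ\pi_{(e-m)}
=\langle s_\nu h_{e-m}\rangle,
\end{equation}
which is read as zero if $e<m$.

(a) By Pieri's rule the constituents of \eqref{Pieri} are the
$\langle s_\mu\rangle$ for which $\mu/\nu$ is a horizontal strip of size
$e-m$. By the same rule, the smallest dimension of a space $W'$ such that
$\langle s_\mu\rangle$ occurs in $\EE(Q,W')$ is $e-\mu_1$. So by
Proposition \ref{labels} the constituent $\langle s_\mu\rangle$ is harmonic
if and only if $\mu_1=e-m$, that is, $\mu=(e-m,\nu)$. This is a partition
if and only if $e\geq m+\nu_1$. In that case $n(\mu)=n(\nu)+|\nu|$. The
hook lengths in the first row of $\mu$ are the numbers $1,\ldots,e$ other
than $e-m-\nu_i+i$ ($1\leq i\leq m$), see \cite[I.1, Example 1]{M}. Now
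\eqref{Green} gives
\[
\frac{\Dim\langle s_\mu\rangle}{\Dim(\rho)}
=q^{|\nu|}\prod_{i=1}^m\frac{q^{e-m-\nu_i+i}-1}{q^i-1}
=\frac{q^{em}}{|\GL_m(\mathbb{F}_q)|}
\prod_{i=1}^m\bigl(1-q^{-(e-m-\nu_i+i)}\bigr).
\]

(b) Let $n=\dim\ol Q$. Lemma \ref{fixed}, \eqref{Frob} and \eqref{Pieri}
give $J(\ol Q)=\langle h_{e-n}^\perp s_\mu\rangle$, where $\perp$ denotes
the adjoint of multiplication. This also holds for $n>e$, when both sides
vanish. Bernstein's formula \cite[I.5, Example 29]{M} states that
\[
\sum_{k\geq0}(-1)^kh_{p+k}\,s_{(1^k)}^\perp s_\gamma=s_{(p,\gamma)},
\qquad p\in\ZZ,
\]
with the right hand side defined by the Jacobi--Trudi determinant.
Permuting the rows of the determinant shows that the coefficient of
$s_\mu$ in $\sum_ps_{(p,\gamma)}$ is $(-1)^j$ if $\gamma=\mu^{[j]}$, and
zero if $\gamma$ is not of this form. Sum over $p$, take adjoints, and use
that $\sum_k(-1)^ks_{(1^k)}$ is the inverse of $\sum_kh_k$. This yields
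\[
\sum_{k\geq0}h_k^\perp s_\mu
=\sum_{j\geq0}(-1)^js_{\mu^{[j]}}\sum_{k\geq0}h_k.
\]
In view of \eqref{Pieri}, the component of degree $|\mu|-e+n$ is the
assertion.
\end{proof}

\section{Staircases}\label{staircases}

In this section we extract from $\sigma\in\Irr(G_M)$ a representation
$\rho$ of the automorphism group of a semisimple module. We apply the
method of little groups repeatedly, as is done for the affine group in
\cite[\S13]{Z}. The underlying linear algebra resembles the staircase
reduction of a matrix pencil \cite{VD}, whence the name.

\subsection{The group of a homomorphism}

Let $\theta:\Sigma\to T$ be a homomorphism of semisimple modules. The set
\[
\Gamma(\theta)=\{u\in\Hom(T,\Sigma)\mid 1+\theta u\in G_T\}
\]
is a group under $u_1*u_2=u_1+u_2+u_1\theta u_2$. It acts by automorphisms
of the diagram $\theta$, namely by $1+u\theta$ on $\Sigma$ and by
$1+\theta u$ on $T$, and the induced action on $\Gamma(\theta)$ is
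conjugation. If $\theta$ is not bijective, we define a module $Z$, an
abelian normal subgroup $U\subseteq\Gamma(\theta)$, a set of maps $A$, and
for each $A$ a homomorphism $\theta_A$ induced by $\theta$, as follows.

\smallskip
\noindent
\emph{Type I: $\theta$ is not injective.} Here
\[
Z=\ker\theta,\quad U=\Hom(T,Z),\quad A\in\Hom(Z,T),\quad
\theta_A:\Sigma/Z\to T/A(Z).
\]
\emph{Type II: $\theta$ is injective and not surjective.} Here
\[
Z=\coker\theta,\quad U=\Hom(Z,\Sigma),\quad A\in\Hom(\Sigma,Z),\quad
\theta_A:\ker A\to\theta(\Sigma).
\]

The group $\Gamma(\theta)$ acts trivially on $Z$. The stabilizer
$\Gamma_A$ of $A$ is given by $\theta uA=0$ in type I and by $Au\theta=0$
in type II. Hence for $u\in\Gamma_A$ the map $uA$, respectively $Au$, is an
endomorphism of $Z$, and
\[
\psi_A(u)=\psi(uA),\qquad\text{respectively}\qquad\psi_A(u)=\psi(Au),
\]
defines a character of $\Gamma_A$. The map $A\mapsto\psi_A|_U$ is a
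bijection onto the characters of $U$. Moreover $u\in\Gamma_A$ induces an
element $u'\in\Gamma(\theta_A)$, by passing to quotients in type I and by
restriction in type II. By semisimplicity $u\mapsto u'$ is onto, so we
have an exact sequence
\[
1\to U\to\Gamma_A\to\Gamma(\theta_A)\to1.
\]

\begin{defi}
If $\theta$ is bijective, its only staircase is the empty sequence
$\alpha$. We then put $W_\alpha=\Sigma$, identified with $T$ by $\theta$,
and $a(\alpha)=0$. Otherwise a staircase of $\theta$ is a sequence
$\alpha=(A,\alpha')$, with $A$ as above and $\alpha'$ a staircase of
$\theta_A$. We then put $W_\alpha=W_{\alpha'}$ and
$a(\alpha)=[Z]+a(\alpha')$.
\end{defi}

A step lowers $[\Sigma]+[T]$ by at least $[Z]$. Thus the recursion ends,
and
\begin{equation}\label{bound}
a(\alpha)+2[W_\alpha]\leq[\Sigma]+[T].
\end{equation}
Note that all steps of type I precede all steps of type II.

Let $\Gamma_\alpha$ be the stabilizer of $\alpha$ in $\Gamma(\theta)$. For
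empty $\alpha$ it is $G_{W_\alpha}$, and otherwise it is the preimage of
$\Gamma_{\alpha'}$ in $\Gamma_A$. So its action on $W_\alpha$ is a
surjection $\Gamma_\alpha\to G_{W_\alpha}$, whose kernel we call
$U_\alpha$. Define a character $\psi_\alpha$ of $\Gamma_\alpha$ by
$\psi_\alpha=1$ for empty $\alpha$, and by
$\psi_\alpha(u)=\psi_A(u)\psi_{\alpha'}(u')$ otherwise.

For a representation $\VV$ of $\Gamma(\theta)$ let $\VV_\alpha$ be the
$\psi_\alpha$-eigenspace of $U_\alpha$. The $\psi_A$-eigenspace of $U$,
twisted by the character $\psi_A^{-1}$ of $\Gamma_A$, is a representation
of $\Gamma(\theta_A)$. By induction we obtain
\begin{equation}\label{alphadec}
\VV=\bigoplus_\alpha\VV_\alpha.
\end{equation}

\subsection{The invariants of an irreducible representation}

For a module $M$ let $\theta_M:\soc M\to\tp M$ be the natural map. Then
$u\mapsto1+u$ identifies $\Gamma(\theta_M)$ with the normal subgroup
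\[
\Gamma_M=\{g\in G_M\mid(g-1)M\subseteq\soc M\}.
\]
The group $G_M$ acts on $\theta_M$, hence on its staircases. The stabilizer
$G_\alpha$ of $\alpha$ normalizes $\Gamma_\alpha$, fixes $\psi_\alpha$,
and acts on $W_\alpha$. We use this action to inflate representations from
$G_{W_\alpha}$ to $G_\alpha$.

\begin{prop}\label{Clifford}
The irreducible representations of $G_M$ are the representations
\[
\sigma=\Ind_{G_\alpha}^{G_M}(\kappa\otimes\rho),
\]
where $\alpha$ is a staircase of $\theta_M$, $\rho\in\Irr(G_{W_\alpha})$,
and $\kappa\in\Irr(G_\alpha)$ restricts to a multiple of $\psi_\alpha$ on
$\Gamma_\alpha$. The triple $(\alpha,\kappa,\rho)$ is determined by
$\sigma$ up to the action of $G_M$.
\end{prop}
\begin{proof}
For a representation $\VV$ of $G_M$ we have $g\VV_\alpha=\VV_{g\alpha}$.
By \eqref{alphadec}, induction and $\VV\mapsto\VV_\alpha$ are therefore
inverse equivalences between the representations $\mathcal{U}$ of
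$G_\alpha$ on which $U_\alpha$ acts by $\psi_\alpha$, and the
representations of $G_M$ supported on the orbit of $\alpha$. Since
$\Gamma_\alpha/U_\alpha\simeq G_{W_\alpha}$, such a $\mathcal{U}$
decomposes under $G_\alpha$ as
\[
\mathcal{U}=\bigoplus_\rho
\Hom_{\Gamma_\alpha}(\psi_\alpha\otimes\rho,\mathcal{U})\otimes\rho.
\]
Here $g$ acts on the first factor by $f\mapsto gf\rho(g)^{-1}$, so that
$\Gamma_\alpha$ acts on it by $\psi_\alpha$. Thus $\mathcal{U}$ is
irreducible if and only if there is just one summand and its first factor
is irreducible.
\end{proof}

\begin{defi}\label{invariants}
For $\sigma$ as in Proposition \ref{Clifford} we put
\[
N_S(\sigma)=a(\alpha)_S+[W_\alpha:S],
\]
and we let $\nu_S(\sigma)$ be the unipotent part of the $S$-component of
$\rho$.
\end{defi}

These invariants depend only on the restriction of $\sigma$ to $\Gamma_M$.
By \eqref{bound},
\begin{equation}\label{bound2}
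N_S(\sigma)+\nu_{S,1}(\sigma)\leq[\soc M:S]+[\tp M:S].
\end{equation}

\begin{eg}\label{zero}
If all entries of $\alpha$ are zero, then $W_\alpha\simeq\im\theta_M$,
$G_\alpha=G_M$, $\psi_\alpha=1$ and
$a(\alpha)=[\ker\theta_M]+[\coker\theta_M]$. This staircase belongs to
those $\sigma$ on which $\Gamma_M$ acts through its action on
$\im\theta_M$.
\end{eg}

\subsection{Semisimple summands}

Let $\theta=\theta_0\oplus\theta_1$, where $\theta_i:\Sigma_i\to T_i$ and
$\theta_1$ is bijective. A staircase $\alpha_0$ of $\theta_0$ extends by
zero to a staircase $\alpha$ of $\theta$, with the same modules $Z$ and
with $W_\alpha=W_{\alpha_0}\oplus\Sigma_1$. A \emph{splitting} of
$(\theta,\alpha)$ is a decomposition of $\theta$ for which $\alpha$ arises
in this way with $W_{\alpha_0}=0$.

\begin{lem}\label{split}
Splittings of $(\theta,\alpha)$ exist and form a single $U_\alpha$-orbit.
\end{lem}
\begin{proof}
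For bijective $\theta$ there is exactly one. Otherwise a splitting of
$(\theta,\alpha)$ induces a splitting $(\Sigma_i',T_i')$ of
$(\theta_A,\alpha')$. As $U_\alpha$ maps onto $U_{\alpha'}$ with kernel
$U$, it suffices to show that the splittings inducing a given one form a
nonempty $U$-orbit.

In type I, the modules $\Sigma_0$ and $T_0$ must be the preimages of
$\Sigma_0'$ and $T_0'$. For $\Sigma_1$ we can take any complement of $Z$ in
the preimage of $\Sigma_1'$, and then $T_1=\theta(\Sigma_1)$. The
complements form a torsor under $\Hom(\Sigma_1,Z)$, on which $u\in U$ acts
by $u\theta|_{\Sigma_1}$. This action is transitive because $\theta$ is
injective on $\Sigma_1$.

In type II we must have $\Sigma_1=\Sigma_1'$ and $T_1=T_1'$. For $T_0$ we
can take any complement of $T_1$ in $T$ which contains $T_0'$, and then
$\Sigma_0=\theta^{-1}(T_0)$. These complements form a torsor under
$\Hom(Z,T_1)$, on which $u\in\Hom(Z,\Sigma_1)\subseteq U$ acts by
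$\theta u$. This action is again transitive.
\end{proof}

A splitting of $(\theta_M,\alpha)$ gives a decomposition
$M=M^\circ\oplus W$, where $W=\Sigma_1\simeq W_\alpha$ and $M^\circ$ is the
preimage of $T_0$. Then $\alpha_0$ is a staircase of $\theta_{M^\circ}$,
and the stabilizer of the splitting in $G_\alpha$ is
$G_{\alpha_0}\times G_W$. By Lemma \ref{split},
\begin{equation}\label{factor}
G_\alpha=(G_{\alpha_0}\times G_W)\,U_\alpha=G_{\alpha_0}\Gamma_\alpha.
\end{equation}
Moreover $G_{\alpha_0}\cap\Gamma_\alpha=\Gamma_{\alpha_0}$, and
$\psi_\alpha$ restricts to $\psi_{\alpha_0}\otimes1$ on
$\Gamma_{\alpha_0}\times G_W$. Restriction to $G_{\alpha_0}$ is therefore a
bijection $\kappa\mapsto\kappa_0$ between the representations allowed in
Proposition \ref{Clifford} for $\alpha$ and for $\alpha_0$. Its inverse is
given by $\kappa(gu)=\psi_\alpha(u)\kappa_0(g)$ for $g\in G_{\alpha_0}$ and
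$u\in\Gamma_\alpha$.

Call $\sigma^\circ=\Ind_{G_{\alpha_0}}^{G_{M^\circ}}\kappa_0$
\emph{reduced} if $W_{\alpha_0}=0$. For reduced $\sigma^\circ$, any
semisimple $W$ and any $\rho\in\Irr(G_W)$, we can now define
\[
\sigma^\circ\star\rho=
\Ind_{G_\alpha}^{G_{M^\circ\oplus W}}(\kappa\otimes\rho)
\in\Irr(G_{M^\circ\oplus W}).
\]
Proposition \ref{Clifford} and Lemma \ref{split} give the following.

\begin{cor}\label{star}
Every pair $(M,\sigma)$ is isomorphic to
$(M^\circ\oplus W,\sigma^\circ\star\rho)$, for a reduced pair
$(M^\circ,\sigma^\circ)$ and a pair $(W,\rho)$ with $W$ semisimple. Both
are unique up to isomorphism.
\end{cor}

\section{Stiefel manifolds over local fields}\label{local}

\subsection{Dimensions and multiplicities: the general case}

Let $P$ be a projective module over the finite ring $R$, and put
$d_S=[\tp P:S]$. Let $M$ be a module and $\sigma\in\Irr(G_M)$, with
invariants $N_S$ and $\nu_S$ as in Definition \ref{invariants}. The next
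two theorems are proved in Section \ref{proofs}.

\begin{thm}\label{dimthm}
The representation $V_{M,\sigma}(P)$ is nonzero if and only if
$d_S\geq N_S+\nu_{S,1}$ for all $S$. In that case
\begin{equation}\label{dimformula}
\Dim V_{M,\sigma}(P)=\Dim(\sigma)\,\frac{|\Hom(P,M)|}{|G_M|}\,
\prod_S\prod_{i=1}^{N_S}\bigl(1-t_S^{\,d_S-N_S-\nu_{S,i}+i}\bigr).
\end{equation}
\end{thm}

By Proposition \ref{labels} this covers every irreducible representation
of $\Ko$. Suppose that $V_{M,\sigma}(P)\neq0$, so that
$\mu_S=(d_S-N_S,\nu_S)$ is a partition for every $S$. Write
$\sigma=\sigma^\circ\star\rho$ as in Corollary \ref{star}. With the
notation \eqref{rhoj} we put
\[
M_j=M^\circ\oplus W_j,\qquad\sigma_j=\sigma^\circ\star\rho_j.
\]
For $j=0$ this is the pair $(M,\sigma)$.

\begin{thm}\label{multthm}
Suppose that $V_{M,\sigma}(P)\neq0$. For every quotient $E=P/L$ we have
\begin{equation}\label{multformula}
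V_{M,\sigma}(P)^{\Ko_L}=\sum_j(-1)^{|j|}\Delta_{M_j,\sigma_j}(E)
\end{equation}
as virtual representations of $G_E$.
\end{thm}

The sum is finite, since only those $j$ contribute for which $M_j$ is a
quotient of $E$. Together with \eqref{Frob}, the theorem decomposes
$\EE(P,E)$ under $\Ko\times G_E$. For $L=0$ it gives the character of
$V_{M,\sigma}(P)$ in terms of the characters of the $\sigma_j$.

\begin{rema}\label{orders}
Let $R$ be an $\OO$-algebra which is finitely generated as an $\OO$-module,
and let $P$ be a finitely generated projective $R$-module. Then $\Aut(P)$
is the inverse limit of its quotients $\Aut(P/\pp^kP)$, and
$\Hom(P,M)=\Hom(P/\pp^kP,M)$ if $\pp^kM=0$. Hence Proposition
\ref{labels}, Theorem \ref{dimthm} and Theorem \ref{multthm} hold for
continuous representations of $\Aut(P)$, with $M$ and $E$ finite.
Hereditary orders $R$ give the parahoric subgroups of general linear
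groups over division algebras.
\end{rema}

\subsection{The Stiefel representation}

Let $R=\OO$ and let $P$ be the dual of $\OO^d$. Thus $\Ko=\GL_d(\OO)$ acts
on $\Hom(P,M)=M^d$ by matrix multiplication, and
$\St(n,d)=\Epi(P,\OO^n)$. There is only one simple module, so we drop the
index $S$. We write $V_{\lambda,\sigma}=V_{M_\lambda,\sigma}(P)$ and
$G_\lambda=\Aut(M_\lambda)$. By \cite[II, (1.6)]{M},
\begin{equation}\label{clambda}
c_\lambda(d):=\frac{|M_\lambda|^d}{|G_\lambda|}
=\frac{t^{\sum_i(\lambda_i')^2-d|\lambda|}}
{\prod_{i\geq1}(t;t)_{m_i(\lambda)}}.
\end{equation}
Let $\CC(\St(n,d))$ be the space of locally constant functions on
$\St(n,d)$. For $\xi\in\Irr(\GL_n(\OO))$ put
\[
I(\xi)=\Hom_{\GL_n(\OO)}\bigl(\xi,\CC(\St(n,d))\bigr).
\]
This is the space of locally constant sections of a homogeneous vector
bundle on the Grassmannian. For trivial $\xi$ it is the Grassmann
representation.

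\begin{cor}\label{Stiefel}
Let $1\leq n\leq d$. The irreducible constituents of $\CC(\St(n,d))$ are
the $V_{\lambda,\sigma}$ with $\lambda\in\Lambda_n$ and
$N(\sigma)+\nu_1(\sigma)\leq d$, and their dimensions are given by
\eqref{introformula}. The multiplicity of such a $V_{\lambda,\sigma}$ in
$I(\xi)$ is
\[
\sum_{j\geq0}(-1)^j\Dim\Hom_{\GL_n(\OO)\times G_{M_j}}
\bigl(\xi^*\otimes\sigma_j,\EE(\OO^n,M_j)\bigr).
\]
If $n\leq d/2$, then all $\sigma\in\Irr(G_\lambda)$ occur and only the term
$j=0$ contributes.
\end{cor}
\begin{proof}
The space $\CC(\St(n,d))$ is the union of the spaces $\EE(P,E)$ with
$E=(\OO/\pp^k)^n$. If $M_\lambda$ is a quotient of $E$, then
$\EE(P,M_\lambda)$ embeds in $\EE(P,E)$ by pullback. If it is not, then
$V_{\lambda,\sigma}$ does not occur in $\EE(P,E)$, by \eqref{Frob} and
Lemma \ref{fixed}. Now apply the two theorems and \eqref{Frob} for large
$k$. For the last statement, \eqref{bound2} gives
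$N+\nu_1\leq2l(\lambda)\leq d$. For $j\geq1$ the module $M_j$ needs at
least $l(\lambda)+d-N-\nu_1+1\geq d-l(\lambda)+1>n$ generators.
\end{proof}

\subsection{Explicit families}

Reduction of the diagonal blocks modulo $\pp$ is a surjection
$G_\lambda\to\prod_{i\geq1}\GL_{m_i(\lambda)}(\OO/\pp)$. For the
representations which factor through it, $\Dim(\sigma)$ is known from
\cite{Gr}.

\begin{cor}\label{tame}
Let $\sigma$ be inflated from $\bigotimes_i\sigma^{(i)}$, with
$\sigma^{(i)}\in\Irr(\GL_{m_i(\lambda)}(\OO/\pp))$, and let $\nu$ be the
unipotent part of $\sigma^{(1)}$. Then $V_{\lambda,\sigma}\neq0$ if and
only if $d\geq\lambda_1'+\lambda_2'+\nu_1$, in which case
\[
\Dim(V_{\lambda,\sigma})=c_\lambda(d)\prod_{i\geq1}\Dim(\sigma^{(i)})
\prod_{i=1}^{\lambda_1'+\lambda_2'}
\bigl(1-t^{d-\lambda_1'-\lambda_2'-\nu_i+i}\bigr).
\]
\end{cor}
\begin{proof}
The kernel and the cokernel of $\theta_{M_\lambda}$ have dimension
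$\lambda_2'$, and its image has dimension $m_1(\lambda)$. The group
$\Gamma_{M_\lambda}$ maps trivially to the factors with $i\geq2$, and to
the first factor by its action on the image. Example \ref{zero} applies,
with $\rho=\sigma^{(1)}$ and $N=2\lambda_2'+m_1(\lambda)$.
\end{proof}

Let $n\leq d/2$. Since $\GL_n(\OO)$ is transitive on
$\Epi(\OO^n,M_\lambda)$, Corollary \ref{Stiefel} gives
$I(1)=\bigoplus_{\lambda\in\Lambda_n}V_{\lambda,1}$. The representation
$V_\lambda$ of \cite[Theorem 4.4]{OS} occurs in the functions on the
submodules of type $\lambda$ of $(\mathbb{F}/\OO)^d$, which by duality is
$\Delta_{M_\lambda,1}(P)$. So $V_\lambda=V_{\gamma,1}$ for some
$\gamma\subseteq\lambda$, and $\gamma=\lambda$ by induction because
$\lambda\mapsto\gamma$ is injective. Corollary \ref{tame} with
$\nu=(\lambda_1'-\lambda_2')$ now gives \eqref{OSformula}. To pass to the
form printed in \cite{OS}, insert
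$\sum_i(\lambda_i')^2=\sum_i(2i-1)\lambda_i$ in \eqref{clambda}.

We turn to the line bundles. Let $\chi$ be a nontrivial character of
$\OO^\times$, and let $c\geq1$ be minimal with $\chi(1+\pp^c)=1$. If
$\lambda\in\Lambda_n$ and $\lambda_n\geq c$, then
$M_\lambda/\pp^cM_\lambda$ is free over $\OO/\pp^c$. Taking the determinant
on this module defines a character $\chi\circ\det$ of $G_\lambda$.

\begin{cor}\label{line}
For $n\leq d/2$ we have the multiplicity free decomposition
\[
I(\chi\circ\det)\simeq
\bigoplus_{\lambda\in\Lambda_n,\ \lambda_n\geq c}V_{\lambda,\chi\circ\det},
\qquad
\Dim(V_{\lambda,\chi\circ\det})=c_\lambda(d)\,
\bigl(t^{d-n-\lambda_{c+1}'+1};t\bigr)_{n+\lambda_{c+1}'}.
\]
\end{cor}
\begin{proof}
The determinant maps the stabilizer in $\GL_n(\OO)$ of a point of
$\Epi(\OO^n,M_\lambda)$ onto $1+\pp^{\lambda_n}$, or onto $\OO^\times$ if
$\lambda_n=0$. So $(\chi\circ\det)^*$ occurs in $\EE(\OO^n,M_\lambda)$ if
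and only if $\lambda_n\geq c$. It is then spanned by
$x\mapsto\chi(\det(x\bmod\pp^c))^{-1}$, on which $G_\lambda$ acts by
$\chi\circ\det$. Corollary \ref{Stiefel} gives the decomposition.

It remains to see that $N=n+\lambda_{c+1}'$ and that $\nu$ is empty. For
$c=1$ this is contained in the proof of Corollary \ref{tame}. For $c\geq2$
we have $\theta_{M_\lambda}=0$, and $\chi(\det(1+u))$ is a nontrivial
additive character of the trace of the block of $u$ which belongs to the
parts of $\lambda$ equal to $c$. So in the first step $Z$ has dimension $n$
and $A$ has rank $n-\lambda_{c+1}'$. Then $\theta_A$ is the map from $0$ to
a space of dimension $\lambda_{c+1}'$. Hence $W_\alpha=0$ and
$a(\alpha)=n+\lambda_{c+1}'$.
\end{proof}

\begin{rema}
Let $D_0(\lambda;a,b;t)$ be the generalized $p$-adic dimension of
\cite[Theorem 7.6]{OS}, whose value at $a=t^{d-2n+1}$, $b=t$ is
$\Dim(V_\lambda)$. Comparison with Corollary \ref{line} gives a meaning to
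the value at $b=0$ as well:
\[
\frac{\Dim(V_{\lambda+(c^n),\chi\circ\det})}{\Dim(V_{(c^n),\chi\circ\det})}
=D_0(\lambda;t^{d-2n+1},0;t),\qquad\lambda\in\Lambda_n.
\]
\end{rema}

\begin{eg}
The higher terms of \eqref{multformula} are needed already for $d=2$. Take
$\lambda=(k)$ with $k\geq2$, $\sigma$ trivial, and $E=(\OO/\pp^k)^2$. Then
$N=2$, and $\nu$ and $\mu$ are empty. The term $j=1$ is given by the module
of type $(k,1)$ with the trivial representation, and the terms $j\geq2$
vanish. We recover the classical description of $V_{(k)}$ as the
difference of the permutation representations on the projective lines over
$\OO/\pp^k$ and $\OO/\pp^{k-1}$.
\end{eg}

\section{Reduction to the residue fields}\label{Heis}

\subsection{Heisenberg modules}

We return to a finite ring $R$. Let $\theta:\Sigma\to T$ be as in Section
\ref{staircases}, and let $D$ be a semisimple module.

\begin{defi}
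A $(\theta,D)$-module is a finite dimensional complex vector space $\HH$
with representations $\tau$ and $\eta$ of the additive groups
$\Hom(D,\Sigma)$ and $\Hom(T,D)$, such that
\[
\eta_w\tau_v=\psi(w\theta v)\,\tau_v\eta_w.
\]
We call $\HH$ free if $\Tr(\eta_w\tau_v)=0$ whenever $(v,w)\neq(0,0)$.
\end{defi}

For $X\in\Hom(D,T)$ let $\HH_X$ be the subspace on which
$\eta_w=\psi(wX)$ for all $w$. For $Y\in\Hom(\Sigma,D)$ let $\HH^Y$ be the
subspace on which $\tau_v=\psi(Yv)$ for all $v$. Then
$\HH=\bigoplus_X\HH_X=\bigoplus_Y\HH^Y$, and
\[
\tau_v\HH_X=\HH_{X+\theta v},\qquad\eta_w\HH^Y=\HH^{Y-w\theta}.
\]
Let $\HH_{\rm sur}$ be the sum of the $\HH_X$ with $X$ surjective, and
$\HH^{\rm inj}$ the sum of the $\HH^Y$ with $Y$ injective.

The group $\Gamma(\theta)$ acts on $\HH$ by the first of the two formulas
\begin{equation}\label{Gammaaction}
u|_{\HH_X}=\tau_{uX},\qquad u^{-1}|_{\HH^Y}=\eta_{-Yu}.
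\end{equation}
To verify the second one, let $\Pi_X$ and $\Pi^Y$ be the projections onto
the weight spaces. Then $u$ acts as
$\sum_{X,Y_1}\psi(Y_1uX)\Pi^{Y_1}\Pi_X=\sum_{Y_1}\Pi^{Y_1}\eta_{Y_1u}$. If
this is applied to $\eta_{-Yu}f$ with $f\in\HH^Y$, only the term with
$(Y_1-Y)(1+u\theta)=0$ survives, and it equals $f$.

The basic example is $\HH=\FF(E,M)$, with $\theta=\theta_M$ and $D=\tp E$.
Here $\Hom(D,\Sigma)=\Hom(E,\soc M)$, and on delta functions we put
\[
\tau_v\delta_x=\delta_{x+v},\qquad\eta_w\delta_x=\psi(w\ol x)\delta_x,
\]
where $\ol x:D\to T$ is induced by $x$. The action \eqref{Gammaaction} is
the natural action of $\Gamma_M$. By Nakayama's lemma
$\HH_{\rm sur}=\EE(E,M)$. For simple $M'\subseteq M$, averaging over
$\Hom(E,M')$ is the projection onto the sum of the $\HH^Y$ with
$Y(M')=0$. Therefore
\begin{equation}\label{harm}
H(P,M)=\FF(P,M)_{\rm sur}\cap\FF(P,M)^{\rm inj}.
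\end{equation}
The module $\FF(P,M)$ is free, because nonzero translations have no fixed
points and the additive map $x\mapsto\ol x$ is onto for projective $P$.

\subsection{One step of the reduction}

Let $\HH$ be a $(\theta,D)$-module, with $\theta$ not bijective. For each
$A$ we define subspaces $\HH(A,b)$ as follows.

In type I let $b\in\Hom(Z,D)$ and $D_b=D/b(Z)$. Then $\HH(A,b)$ is the
subspace on which
\[
\tau_v=\psi(bv)\quad(v\in\Hom(D,Z)),\qquad
\eta_{bu}=\psi(uA)\quad(u\in U).
\]
In terms of weights, these conditions say that $Y|_Z=b$ and $Xb=A$.

In type II let $b\in\Hom(D,Z)$ and $D_b=\ker b$. Then $\HH(A,b)$ is the
subspace on which
\[
\eta_w=\psi(wb)\quad(w\in\Hom(Z,D)),\qquad
\tau_{ub}=\psi(Au)\quad(u\in U).
\]
These conditions say that $X$ reduces to $b$ modulo $\theta(\Sigma)$ and
that $bY=A$.

In both types the operators in the first condition commute with all $\tau$
and $\eta$, so $\HH=\bigoplus_{A,b}\HH(A,b)$. Write
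$\theta_A:\Sigma'\to T'$. Weights $X$ and $Y$ which satisfy the above
conditions induce maps $X':D_b\to T'$ and $Y':\Sigma'\to D_b$. We call $b$
\emph{regular} if it is injective in type I, or surjective in type II.

\begin{lem}\label{step}
The space $\HH(A,b)$ is canonically a $(\theta_A,D_b)$-module, with the
following properties.
\begin{enumerate}
\item[(a)] An element $u\in\Gamma_A$ acts on $\HH(A,b)$ as $\psi_A(u)u'$.
\item[(b)] In type I,
\[
\HH_{\rm sur}=\bigoplus_{A,b}\HH(A,b)_{\rm sur},\qquad
\HH^{\rm inj}=\bigoplus_{A,\ b\ {\rm regular}}\HH(A,b)^{\rm inj}.
\]
In type II the same holds with $b$ regular in the first sum and arbitrary
in the second.
\item[(c)] If $\HH$ is free and $b$ is regular, then $\HH(A,b)$ is free of
dimension $\Dim(\HH)/(|U|\,|\Hom(Z,D)|)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v'\in\Hom(D_b,\Sigma')$ and $w'\in\Hom(T',D_b)$. Choose
$v\in\Hom(D,\Sigma)$ and $w\in\Hom(T,D)$ which induce them and satisfy
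\[
vb=0,\quad wA=0\quad\text{(type I)},\qquad
Av=0,\quad bw=0\quad\text{(type II)}.
\]
Then $\tau_v$ and $\eta_w$ commute with the operators defining $\HH(A,b)$,
and we let $\tau_{v'}$ and $\eta_{w'}$ be their restrictions. In type I,
two choices of $v$ differ by a map $v_0:D\to Z$ with $v_0b=0$, and two
choices of $w$ differ by some $bu$ with $u\in U$ and $uA=0$. In type II the
differences are of the form $ub$ with $u\in U$ and $Au=0$, and
$w_0:Z\to D$ with $bw_0=0$. All of these act trivially on $\HH(A,b)$. Since
$\psi(xy)=\psi(yx)$, we have
\[
\psi(w\theta v)=\psi(w'\theta_Av'),\qquad\psi(wX)=\psi(w'X'),\qquad
\psi(Yv)=\psi(Y'v').
\]
So $\HH(A,b)$ is a $(\theta_A,D_b)$-module, whose weights are the induced
maps $X'$ and $Y'$.

(a) In type I write $u=u_0+u_1$ with $u_0\in U$ and $u_1A=0$, using a
complement of $Z$ in $\Sigma$. The space $\HH(A,b)$ is the sum of its
intersections with the $\HH_X$ for which $Xb=A$. On such an intersection
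$\tau_{u_0X}=\psi(bu_0X)=\psi_A(u)$ and $\tau_{u_1X}=\tau_{u'X'}$. In type
II write $u=u_0+u_1$ with $u_0\in U$ and $Au_1=0$, using a complement of
$\theta(\Sigma)$ in $T$. Now $\HH(A,b)$ is the sum of its intersections
with the $\HH^Y$ for which $bY=A$. On these
$\eta_{-Yu_0}=\psi_A(u)^{-1}$ and $\eta_{-Yu_1}=\eta_{-Y'u'}$. In both
types (a) follows from \eqref{Gammaaction}.

(b) In type I, $X$ is surjective if and only if $X'$ is, and $Y$ is
injective if and only if $b$ and $Y'$ are. In type II, $X$ is surjective if
and only if $b$ and $X'$ are, and $Y$ is injective if and only if $Y'$ is.
For fixed $b$ the operators which define $Y'$ in type I, and $X'$ in type
II, do not depend on $A$ and preserve every $\HH(A,b)$. This gives (b).

(c) In type I the projection onto $\HH(A,b)$ is the average of the
operators $\psi(-bv_0)\psi(-uA)\eta_{bu}\tau_{v_0}$ over
$v_0\in\Hom(D,Z)$ and $u\in U$. The product of such an operator with
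$\eta_w\tau_v$ has trace zero unless $w=-bu$ and $v=-v_0$, which forces
$v'=0$ and $w'=0$. This proves freeness. For $v=0$ and $w=0$ only the term
$v_0=0$, $u=0$ contributes, because $b$ is injective. This gives the
dimension. In type II the same computation applies to the operators
$\eta_{w_0}\tau_{ub}$ with $w_0\in\Hom(Z,D)$, since $ub=0$ implies $u=0$
for surjective $b$.
\end{proof}

\subsection{Iteration along a staircase}

Fix a staircase $\alpha$ of length $l$ and put $W=W_\alpha$. Applying Lemma
\ref{step} repeatedly we obtain $(\mathrm{id}_W,Q_\beta)$-modules
$\HH(\alpha,\beta)$, indexed by sequences $\beta=(b_1,\ldots,b_l)$. Here
$Q_\beta$ is a submodule of a quotient of $D$. By Lemma \ref{step}(a) we
have $\HH_\alpha=\bigoplus_\beta\HH(\alpha,\beta)$.

Let $\MM(\alpha,\beta)$ be the weight space $X=0$ of $\HH(\alpha,\beta)$.
The operators $\tau_v$ permute the $X$-weight spaces of
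$\HH(\alpha,\beta)$ simply transitively. So $f\otimes\delta_v\mapsto\tau_vf$
is an isomorphism
\begin{equation}\label{SvN}
\MM(\alpha,\beta)\otimes\FF(Q_\beta,W)\simeq\HH(\alpha,\beta)
\end{equation}
of $(\mathrm{id}_W,Q_\beta)$-modules. The group $\Gamma_\alpha$ acts by
$\psi_\alpha$ times its natural action on the second factor. Call $\beta$
\emph{regular} if all $b_i$ are regular, and \emph{admissible} if all $b_i$
of type II are regular. By Lemma \ref{step}(b),
\begin{align}
(\HH_{\rm sur})_\alpha&=\bigoplus_{\beta\ {\rm admissible}}
\MM(\alpha,\beta)\otimes\EE(Q_\beta,W),\label{surdec}\\
(\HH_{\rm sur}\cap\HH^{\rm inj})_\alpha&=\bigoplus_{\beta\ {\rm regular}}
\MM(\alpha,\beta)\otimes H(Q_\beta,W).\label{harmdec}
\end{align}

\begin{lem}\label{count}
Let $d=[D]$ and $a=a(\alpha)$. Regular sequences $\beta$ exist if and only
if $d\geq a$, and they satisfy $[Q_\beta]=d-a$. If $\HH$ is free, then
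\[
\sum_{\beta\ {\rm regular}}\Dim\HH(\alpha,\beta)
=\frac{\Dim(\HH)}{|U_\alpha|}
\prod_S\prod_{i=0}^{a_S-1}\bigl(1-t_S^{\,d_S-i}\bigr).
\]
\end{lem}
\begin{proof}
In either type there are
$|\Hom(Z,D)|\prod_S\prod_{i=0}^{[Z:S]-1}(1-t_S^{\,d_S-i})$ regular maps $b$,
and they satisfy $[D_b]=[D]-[Z]$. Now use Lemma \ref{step}(c), the equality
$|U_\alpha|=|U|\,|U_{\alpha'}|$, and induction.
\end{proof}

\subsection{Restriction maps}

Let $\phi:D\to\ol D$ be surjective, let $\HH$ be a $(\theta,D)$-module and
$\ol\HH$ a $(\theta,\ol D)$-module. We call a linear map $r:\HH\to\ol\HH$ a
\emph{restriction along $\phi$} if
\[
r\eta_w=\eta_{\phi w}r,\qquad r(\HH^Y)=\ol\HH{}^{\,\phi Y}
\]
for all $w$ and $Y$. Such a map is onto and satisfies
$r\tau_{v\phi}=\tau_vr$. It maps $\HH_{\ol X\phi}$ onto $\ol\HH_{\ol X}$,
and it kills $\HH_X$ if $X$ does not factor through $\phi$.

\begin{lem}\label{basicres}
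The map \eqref{res} is a restriction along the surjection
$\tp P\to\tp E$ induced by $\phi$.
\end{lem}
\begin{proof}
The first condition and the inclusion
$r(\HH^Y)\subseteq\ol\HH{}^{\,\phi Y}$ are immediate. Given $\ol f$ of
weight $\phi Y$, put $f(y\phi-v)=\psi(Yv)\ol f(y)$ for $y\in\Hom(E,M)$ and
$v\in\Hom(P,\soc M)$, and $f=0$ elsewhere. This is well defined, since
$y\phi\in\Hom(P,\soc M)$ implies $y\in\Hom(E,\soc M)$. The function $f$ has
weight $Y$, and $rf=\ol f$.
\end{proof}

\begin{lem}\label{resstep}
Let $r$ be a restriction along $\phi$. Suppose that $\ol b=\phi b$ in type
I, or that $b=\ol b\phi$ in type II. Then $r$ induces a restriction
$\HH(A,b)\to\ol\HH(A,\ol b)$ along the induced surjection
$\phi':D_b\to\ol D_{\ol b}$. In type II, $r$ kills $\HH(A,b)$ if $b$ does
not factor through $\phi$.
\end{lem}
\begin{proof}
Of the two conditions defining $\HH(A,b)$, exactly one involves $\eta$. Let
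$\Pi$ be the averaging projection for that condition, and $\ol\Pi$ the one
for $\ol\HH(A,\ol b)$. From $r\eta_w=\eta_{\phi w}r$ we get
$r\Pi=\ol\Pi r$. If in type II the map $b$ does not factor through $\phi$,
then some $w\in\Hom(Z,\ker\phi)$ has $\psi(wb)\neq1$, so that $r\Pi=0$.

For $Y'\in\Hom(\Sigma',D_b)$ we have
\[
\HH(A,b)^{Y'}=\sum_Y\Pi\,\HH^Y,
\]
where $Y$ runs over the maps which induce $Y'$ and satisfy $Y|_Z=b$ in type
I, or $bY=A$ in type II. We claim that $Y\mapsto\phi Y$ maps this set onto
the corresponding set for $\ol b$ and $\phi'Y'$. In type I the two sets are
nonempty torsors under $\Hom(\Sigma',b(Z))$ and $\Hom(\Sigma',\ol b(Z))$,
and $\phi$ maps $b(Z)$ onto $\ol b(Z)$. In type II, given $\ol Y$, take $Y$
equal to $Y'$ on $\ker A$ and to any lift of $\ol Y$ on a complement. Then
$\phi Y=\ol Y$ and $bY=\ol b\,\ol Y=A$. This proves the claim, and hence
$r(\HH(A,b)^{Y'})=\ol\HH(A,\ol b)^{\phi'Y'}$. Finally, if $w$ is a choice
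for $w'$ as in the proof of Lemma \ref{step}, then $\phi w$ is one for
$\phi'w'$. Thus $r\eta_{w'}=\eta_{\phi'w'}r$.
\end{proof}

\section{Dimension and multiplicity formulas}\label{proofs}

In this section $\sigma=\Ind_{G_\alpha}^{G_M}(\kappa\otimes\rho)$ as in
Proposition \ref{Clifford}. We write $W=W_\alpha$, $m=[W]$, $a=a(\alpha)$
and $d=[\tp P]$, so that $N=a+m$. We abbreviate $H=H(P,M)$.

\subsection{Proof of Theorem \ref{dimthm}}

The condition of harmonicity for a simple submodule involves only one coset
of $\Hom(P,\soc M)$ at a time. Hence $H$ is the direct sum of its subspaces
supported on single cosets, and only cosets containing a surjection
contribute. An element $g\in G_M$ permutes these subspaces. If it fixes the
coset of a surjection $x$, then $(g-1)x$ has image in $\soc M$, so
$g\in\Gamma_M$. The character of $G_M$ on $H$ thus vanishes outside
$\Gamma_M$, and
\[
\Dim V_{M,\sigma}(P)=\frac{|\Gamma_M|}{|G_M|}\,
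\Dim\Hom_{\Gamma_M}(\sigma,H).
\]
The restriction of $\sigma$ to $\Gamma_M$ is a direct sum of
$G_M$-conjugates of
$\Ind_{\Gamma_\alpha}^{\Gamma_M}(\psi_\alpha\otimes\rho)$. Their number is
$\Dim(\sigma)|\Gamma_\alpha|/(\Dim(\rho)|\Gamma_M|)$. They all contribute
equally, because $H$ is a representation of $G_M$. Since
$|\Gamma_\alpha|=|U_\alpha|\,|G_W|$, Frobenius reciprocity yields
\begin{equation}\label{dimstep}
\Dim V_{M,\sigma}(P)=\frac{\Dim(\sigma)}{|G_M|}\,
\frac{|U_\alpha|\,|G_W|}{\Dim(\rho)}\,
\Dim\Hom_{\Gamma_\alpha}(\psi_\alpha\otimes\rho,H_\alpha).
\end{equation}

By \eqref{harm}, the space $H_\alpha$ is given by \eqref{harmdec} for the
free module $\HH=\FF(P,M)$. By Lemma \ref{count} it vanishes unless
$d\geq a$, in agreement with the theorem. Suppose that $d\geq a$, and let
$Q$ be semisimple with $[Q]=d-a$. By \eqref{SvN} and \eqref{harmdec} the
last factor of \eqref{dimstep} equals
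\[
\frac{\Dim V_{W,\rho}(Q)}{|\Hom(Q,W)|}
\sum_{\beta\ {\rm regular}}\Dim\HH(\alpha,\beta).
\]
Lemma \ref{count} therefore gives
\[
\Dim V_{M,\sigma}(P)=\Dim(\sigma)\frac{|\Hom(P,M)|}{|G_M|}\cdot
\frac{|G_W|\Dim V_{W,\rho}(Q)}{\Dim(\rho)|\Hom(Q,W)|}\cdot
\prod_S\prod_{i=0}^{a_S-1}\bigl(1-t_S^{\,d_S-i}\bigr).
\]
The last product is nonzero and consists of the factors of
\eqref{dimformula} with $m_S<i\leq N_S$. By Proposition \ref{field}(a) with
$e-m=d-N$, the middle factor is nonzero if and only if
$d_S\geq N_S+\nu_{S,1}$ for all $S$, and it then supplies the factors with
$1\leq i\leq m_S$. This proves Theorem \ref{dimthm}. \qed

\subsection{Proof of Theorem \ref{multthm}}

Suppose that $V_{M,\sigma}(P)\neq0$, and let $Q$ be semisimple with
$[Q]=d-a$ as above. Put $\HH=\FF(P,M)$, $\ol\HH=\FF(E,M)$ and
$\ol D=\tp E$. We use bars for the objects of Section \ref{Heis} attached
to $\ol\HH$. In view of Lemma \ref{fixed}, we first determine $rH$.

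\begin{lem}\label{image}
We have
\[
(rH)_\alpha=\bigoplus_{\ol\beta}\ol\MM(\alpha,\ol\beta)\otimes rH(Q,W),
\]
where $\ol\beta$ runs over the admissible sequences with
$[Q_{\ol\beta}]\leq d-a$, and $rH(Q,W)$ is the subspace of
$\EE(Q_{\ol\beta},W)$ from Subsection \ref{semisimple}.
\end{lem}
\begin{proof}
As $r$ commutes with $G_M$, we have $(rH)_\alpha=r(H_\alpha)$. Let $\beta$
be regular. By Lemma \ref{basicres} and Lemma \ref{resstep}, either $r$
kills $\HH(\alpha,\beta)$, or it induces a restriction
$\HH(\alpha,\beta)\to\ol\HH(\alpha,\ol\beta)$ along a surjection
$Q_\beta\to Q_{\ol\beta}$, for an admissible $\ol\beta$. In the second case
we say that $\beta$ lifts $\ol\beta$. In terms of \eqref{SvN}, such a
restriction is the tensor product of a surjection
$\MM(\alpha,\beta)\to\ol\MM(\alpha,\ol\beta)$ with the map
$r:\FF(Q_\beta,W)\to\FF(Q_{\ol\beta},W)$. So the summand $\beta$ of
\eqref{harmdec} is mapped onto $\ol\MM(\alpha,\ol\beta)\otimes rH(Q,W)$,
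which depends only on $\ol\beta$.

It remains to decide which admissible $\ol\beta$ have a regular lift. Let
$Z_i$ be the module $Z$ of the $i$th step, let $\ol D{}^{(i)}$ be the
subquotient of $\ol D$ reached after $i$ steps, and put
\[
\epsilon_i=d-[Z_1]-\cdots-[Z_i]-[\ol D{}^{(i)}].
\]
Then $\epsilon_0\geq0$ and $\epsilon_l=d-a-[Q_{\ol\beta}]$. In a step of
type I we have $\epsilon_i=\epsilon_{i-1}-[\ker\ol b_i]$, and in a step of
type II we have $\epsilon_i=\epsilon_{i-1}$. Suppose that regular lifts
$b_1,\ldots,b_{i-1}$ have been chosen. The resulting surjection
$\phi_{i-1}$ onto $\ol D{}^{(i-1)}$ satisfies
$[\ker\phi_{i-1}]=\epsilon_{i-1}$. In type II the lift
$b_i=\ol b_i\phi_{i-1}$ is regular. In type I an injective lift exists if
and only if $\ker\ol b_i$ embeds in $\ker\phi_{i-1}$, that is, if and only
if $\epsilon_i\geq0$. Since the $\epsilon_i$ are weakly decreasing, a
regular lift exists if and only if $\epsilon_l\geq0$.
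\end{proof}

Next we show that the spaces $\ol\MM(\alpha,\ol\beta)$ do not depend on
$W$. Choose a splitting $M=M^\circ\oplus W$, with $\alpha_0$ and $\kappa_0$
as in Section \ref{staircases}. Then
$\ol\HH=\FF(E,M^\circ)\otimes\FF(\ol D,W)$, and the sequences $\ol\beta$
for $\alpha$ and for $\alpha_0$ are the same. By a subquotient
$\ol Q=D_1/D_2$ of $\ol D$ we mean a pair of submodules
$D_2\subseteq D_1\subseteq\ol D$. We identify $\FF(\ol Q,W)$ with the space
of functions on $\Hom(\ol D,W)$ which are supported on
$\{x\mid x(D_2)=0\}$ and depend there only on $x|_{D_1}$.

\begin{lem}\label{tensor}
We have
$\ol\HH(\alpha,\ol\beta)=\FF(E,M^\circ)(\alpha_0,\ol\beta)\otimes
\FF(Q_{\ol\beta},W)$, and this is the factorization \eqref{SvN}.
\end{lem}
\begin{proof}
Let $\HH^\circ$ be any $(\theta_0,D)$-module. Consider one step of the
reduction for the $(\theta_0\oplus\mathrm{id}_W,D)$-module
$\HH^\circ\otimes\FF(D,W)$, with $A$ extended by zero. On the first factor
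the defining conditions are those of $\HH^\circ(A,b)$. On the second factor
they say in type I that the function is supported on $\{x\mid xb=0\}$, and
in type II that it is invariant under translation by the maps vanishing on
$\ker b$. The resulting space is $\HH^\circ(A,b)\otimes\FF(D_b,W)$, and the
operators of Lemma \ref{step} make it the tensor product of these two
modules. Now iterate. At the end the operators $\tau$ and $\eta$ act on the
second factor only, because $W_{\alpha_0}=0$.
\end{proof}

For a subquotient $\ol Q$ of $\ol D$, let $\NN_{\ol Q}$ be the sum of the
spaces $\FF(E,M^\circ)(\alpha_0,\ol\beta)$ over the admissible $\ol\beta$
with $Q_{\ol\beta}=\ol Q$. The group $G_E\times G_{\alpha_0}$ permutes these
spaces by transport of structure. An element of $G_{\alpha_0}$ changes each
$\ol b_i$ by an automorphism of $Z_i$, which does not affect its image in
type I or its kernel in type II. So $G_{\alpha_0}$ preserves every
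$\NN_{\ol Q}$, and we can put
\[
\BB_{\ol Q}=\Hom_{G_{\alpha_0}}(\kappa_0,\NN_{\ol Q}).
\]
An element $k\in G_E$ maps $\BB_{\ol Q}$ to $\BB_{k\ol Q}$. This family of
spaces with its $G_E$-action is independent of $W$ and $\rho$.

For any representation $\VV$ of $G_M$, Frobenius reciprocity and
\eqref{factor} give
\[
\Hom_{G_M}(\sigma,\VV)=\Hom_{G_\alpha}(\kappa\otimes\rho,\VV_\alpha)
=\Hom_{G_{\alpha_0}\times G_W}(\kappa_0\otimes\rho,\VV_\alpha).
\]
Take $\VV=rH$. By Lemma \ref{fixed}, Lemma \ref{image} and Lemma
\ref{tensor} we obtain an isomorphism of $G_E$-representations
\begin{equation}\label{positive}
V_{M,\sigma}(P)^{\Ko_L}\simeq\bigoplus_{\ol Q}\BB_{\ol Q}\otimes J(\ol Q).
\end{equation}
Next replace $(W,\rho)$ by $(W_j,\rho_j)$ and take $\VV=\EE(E,M_j)$. By
\eqref{surdec} and Lemma \ref{tensor} we obtain in the same way
\begin{equation}\label{standard}
\Delta_{M_j,\sigma_j}(E)\simeq
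\bigoplus_{\ol Q}\BB_{\ol Q}\otimes\Delta_{W_j,\rho_j}(\ol Q).
\end{equation}
In both formulas the stabilizer of $\ol Q$ in $G_E$ acts on the second
factor through $G_{\ol Q}$. Proposition \ref{field}(b), with $e-m=d-N$,
gives
\[
\BB_{\ol Q}\otimes J(\ol Q)=
\sum_j(-1)^{|j|}\BB_{\ol Q}\otimes\Delta_{W_j,\rho_j}(\ol Q)
\]
as virtual representations of this stabilizer. Induce to $G_E$ and sum over
representatives of the $G_E$-orbits of subquotients. By \eqref{positive}
and \eqref{standard} the result is \eqref{multformula}, which proves
Theorem \ref{multthm}. \qed

\end{document}
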